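# Bursting Stock Market Bubbles with Arbitrary Risk Aversion and No Output Loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirano, Kishi, and Toda show that uneven knowledge spillovers can make a stock price bubble unavoidable even though it is certain to burst. Their theorem requires a unit elasticity of intertemporal substitution, relative risk aversion below one, and a loss of almost all output when a long bubble ends. We allow arbitrary Epstein–Zin preferences, labor income in old age, and productivity gains that outlast the boom. We find the exact parameter regions, boundaries included, in which bubbles are impossible, possible, and necessary. In the original economy, this gives a necessary and sufficient condition for every elasticity and every risk aversion. When the old work and productivity gains are retained, for any such preferences there are economies in which every equilibrium has a bubble that ends in an arbitrarily deep crash with no loss of output.

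## 1 Introduction

Technology booms often end in a stock market crash, but they need not end in a collapse of production. Between March 2000 and October 2002, the Nasdaq index lost about three quarters of its value, while annual U.S. output kept growing.

Hirano, Kishi, and Toda (2026, henceforth HKT) offer a theory of such booms. In their overlapping generations (OLG) economy, knowledge raises the productivities of two factors at different rates until, at a random date, the technology matures. Their Theorem 2 states that stocks carry a bubble before that date. It assumes that the elasticity of intertemporal substitution (EIS) is one, that relative risk aversion is below one, and that maturation erases the extra productivity gained during the boom. Under the last assumption, output falls by the same order of magnitude as the stock price.

We ask which of these restrictions are needed. Once the EIS differs from one or the old earn income, the saving rate depends on future prices. Saving determines innovation and hence future dividends, so there is no closed form, and equilibrium need not be unique. To prove that a bubble is necessary, one must exclude every path along which the demand for stocks fades away.

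We embed the HKT economy in a larger family (§2) and classify that family (§3). Theorem 1 identifies two explicit numbers: an exponent $\mu$, and a risk-adjusted ratio $\Lambda_u$ of price growth to the interest rate. Let $G$ be the maximal growth factor of knowledge. When initial knowledge is large,

$$\text{some equilibrium has a bubble}\iff \mu>0\text{ and }\Lambda_u>1,$$

$$\text{every equilibrium has a bubble}\iff \mu>0\text{ and }\Lambda_u\ge G^\mu.$$

When the old work, the theorem uses an upper bound on spillover elasticities, which we show cannot be dropped.

Two consequences follow. First, the bubble theorem of HKT extends to every EIS and has a converse (Corollary 1). In their economy, no choice of EIS allows a bubble to end in a crash unless risk aversion is below one. Second, this restriction disappears, together with the output collapse, once the old work and productivity is retained (Corollary 2). The crash can then be caused by news about future growth alone.

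**Related literature.** We use the notion of a rational bubble in Santos and Woodford (1997). The division into three regimes goes back to Tirole (1985). Hirano and Toda (2025) prove bubble necessity when the autarky interest rate is below dividend growth, which in turn is below economic growth. Bosi, Le Van, and Pham (2026) characterize the three regimes, including boundary cases, in deterministic exchange economies. From these two papers we take the idea that low asset demand perpetuates itself and then makes the value of dividends infinite. Pham and Toda (2026) show that necessity can depend on initial conditions in production economies. The condition $\Lambda_u>1$ is the counterpart of the minimum survival probability of Weil (1987).

Apart from HKT, the closest paper is Hirano and Kishi (2026), who study a perpetual-youth economy with lifetime earnings, several regimes, and an EIS above one. They show that every equilibrium with continuing innovation has a bubble. When the boom is certain to end, they assume risk aversion below one, or else add a safe asset, in which case any risk aversion is allowed (their Corollary 2). As in HKT, output falls to a vanishing fraction of its boom level when a long boom ends. Our results need no additional asset and no output loss, cover every EIS, and give exact thresholds for both possibility and necessity. HKT also consider a non-unit EIS, but only in an endowment economy and, when the EIS exceeds one, only for one selected equilibrium.

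## 2 Model of innovation with lasting spillovers

### 2.1 Model

**Technology regimes.** Time is $t=0,1,\dots$ and the state is $z_t\in\{u,b\}$, with $z_0=u$. State $u$ continues with probability $\pi\in(0,1)$, and state $b$ is absorbing. Let $\tau$ be the first date in state $b$. All variables are functions of the regime history.

**Agents and preferences.** Each cohort has $H>0$ skilled and $L>0$ unskilled members, who live for two dates and face complete markets. They have the Epstein and Zin (1989) utility

$$U=\left[(1-\beta)(c_t^y)^\theta+\beta\,\mathcal R_t(c_{t+1}^o)^\theta\right]^{1/\theta},\qquad \mathcal R_t(c)=\mathrm E_t[c^{1-\gamma}]^{\frac1{1-\gamma}}.\tag{2.1}$$

Here $\beta\in(0,1)$, $\gamma\ge0$ is relative risk aversion, $\psi>0$ is the EIS, and $\theta:=1-1/\psi<1$. The cases $\gamma=1$ and $\psi=1$ are defined by the usual limits.

In state $z$, an agent supplies $1-\omega_z$ units of her type of labor if young and $\omega_z$ units if old. Either $\omega_u=\omega_b=0$ (*the old do not work*) or $\omega_u,\omega_b\in(0,1)$ (*the old work*).

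**Production and R&D.** The production side is that of HKT (§3), which builds on Grossman and Helpman (1991). There are $n_t$ monopolists, each with one share outstanding and one variety, and we call $n_t$ knowledge. The elasticity of substitution across varieties is $\sigma>1$. A fraction $\phi_t\in(0,1]$ of skilled labor produces these varieties. Output is $Y_t=F(A_{Xt}\phi_tH,A_{Lt}L)$, where

$$F(X,L)=\left(\alpha X^{1-\rho}+(1-\alpha)L^{1-\rho}\right)^{\frac1{1-\rho}},\qquad\alpha\in(0,1),\ \rho>0,$$

with the Cobb–Douglas limit at $\rho=1$. Profit maximization gives the wages and the dividend per share:

$$w_{Ht}=\frac{\sigma-1}{\sigma}A_{Xt}F_X,\qquad w_{Lt}=A_{Lt}F_L,\qquad D_t=\frac{\phi_tHw_{Ht}}{(\sigma-1)n_t}.\tag{2.2}$$

Each remaining unit of skilled labor creates $an_t$ firms, where $a>0$, and sells them at the stock price $Q_t$. Put $h:=aH$ and $G:=1+h$. Then

$$g_t:=\frac{n_{t+1}}{n_t}=G-h\phi_t,\qquad an_tQ_t\le w_{Ht}\ \text{ with equality if }\phi_t<1.\tag{2.3}$$

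**Spillovers.** Given $A_X,A_L,\delta>0$, exponents $\xi_u,\lambda_u,\lambda_b\ge0$, and $\chi\in[0,1]$, let

$$(A_{Xt},A_{Lt})=\begin{cases}\left(A_Xn_t^{\xi_u},\,A_Ln_t^{\lambda_u}\right)&\text{if }t<\tau,\\[3pt] \delta\, n_t^{\lambda_b}\left(A_Xn_\tau^{\chi(\xi_u-\lambda_b)},\,A_Ln_\tau^{\chi(\lambda_u-\lambda_b)}\right)&\text{if }t\ge\tau.\end{cases}\tag{2.4}$$

After the transition, new knowledge raises both productivities at the same rate. The parameter $\chi$ measures how much of the earlier gain is retained, and $\delta$ is a one-time level shift. If $\chi=\delta=1$, the transition has no effect on current productivity. The *HKT economy* is the case $\omega_u=\omega_b=\chi=0$, $\delta=1$. Define

$$\kappa:=(\xi_u-\lambda_u)(\rho-1),\qquad\Delta:=(1-\chi)(\lambda_u-\lambda_b).$$

A transition at date $t$ multiplies $A_{Lt}$ by $\delta n_t^{-\Delta}$.

### 2.2 Equilibrium

Because markets are complete and preferences are identical and homothetic, each cohort acts as a single agent. With $W_t:=Hw_{Ht}+Lw_{Lt}$, stock market clearing gives the cohort consumptions

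$$c_t^y=(1-\omega_{z_t})W_t-n_{t+1}Q_t,\qquad c_t^o=\omega_{z_t}W_t+n_t(Q_t+D_t).\tag{2.5}$$

By concavity, these are optimal if and only if $c_t^y>0$ and

$$Q_t=\mathrm E_t[m_{t+1}(Q_{t+1}+D_{t+1})],\qquad m_{t+1}=\frac{\beta}{1-\beta}(c_t^y)^{1/\psi}(c_{t+1}^o)^{-\gamma}\mathcal R_t(c_{t+1}^o)^{\gamma-1/\psi}.\tag{2.6}$$

**Definition 1.** Given $n_0>0$, an *equilibrium* is a process satisfying (2.2)–(2.6) with $Q_t>0$ and $c_t^y>0$.

We reduce the system to one unknown per history. Let $\ell_t:=Lw_{Lt}$. By (2.2), $\ell_t/(Hw_{Ht})=k_t\phi_t^\rho$, where

$$k_t=\begin{cases}Kn_t^\kappa&\text{if }t<\tau,\\ Kn_\tau^{\chi\kappa}&\text{if }t\ge\tau,\end{cases}\qquad K:=\frac{\sigma(1-\alpha)}{(\sigma-1)\alpha}\left(\frac{A_XH}{A_LL}\right)^{\rho-1}.$$

The unknown is the normalized price $s_t:=hn_tQ_t/\ell_t$. Put $\eta:=h/(\sigma-1)$ and drop subscripts. Condition (2.3) gives

$$w:=\frac{Hw_H}{\ell}=\max\{s,1/k\},\qquad\phi=(kw)^{-1/\rho}.\tag{2.7}$$

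With $d:=\phi w$, the normalized stock payoff and the dividend yield are

$$x:=\frac{hn(Q+D)}{\ell}=s+\eta d,\qquad\frac DQ=\frac{\eta d}{s}\ge\eta\phi.\tag{2.8}$$

Since $(1-\phi)s=w-d$, equation (2.5) becomes

$$y:=\frac{c^y}{\ell}=1-\omega-\frac sh-\omega w+d,\qquad o:=\frac{c^o}{\ell}=\omega(1+w)+\frac xh.\tag{2.9}$$

Let $\phi_*:=\min\{1,1/(2h)\}$. If $\phi<\phi_*$, then $w=s$, and $y\ge0$ forces $s\le2h$. Therefore $y\ge 0$ implies

$$w\le\max\{2h,\ \phi_*^{-\rho}/k\},\qquad\phi\ge\min\{\phi_*,\ (2hk)^{-1/\rho}\}.\tag{2.10}$$

**Proposition 2.1 (Existence).** *An equilibrium exists for all parameter values and all $n_0>0$.*

Proofs not given in the text are in Appendix A.

### 2.3 Asset pricing and bubbles

The fundamental value is $V_t:=\mathrm E_t\sum_{i>t}m_{t+1}\cdots m_iD_i$, and the bubble is $B_t:=Q_t-V_t$. An equilibrium is *bubbly* if $B_0>0$.

The *$u$-path* is the history that stays in state $u$. A superscript $b$ denotes the value at date $t$ when $\tau=t$. Unless we are discussing state $b$, variables without a superscript refer to the $u$-path. For $t\ge1$, define

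$$r_t:=\frac{\ell_t^bo_t^b}{\ell_to_t},\qquad j_t:=r_t^{1-\gamma}\,\frac{o_t\,x_t^b}{o_t^b},\qquad\iota_t:=\eta d_t+\frac{1-\pi}{\pi}j_t.\tag{2.11}$$

Thus $r_t$ is the ratio of old-age consumption in the two states, and $j_t$ is the transition payoff weighted by relative marginal utility. The next result adapts Theorem 1 of HKT, which extends Montrucchio (2004, Proposition 7).

**Proposition 2.2 (Bubble characterization).** *In any equilibrium, $Q_t=V_t$ in state $b$. On the $u$-path,*

$$\frac{B_t}{Q_t}=\prod_{i>t}\left(1+\frac{\iota_i}{s_i}\right)^{-1}.\tag{2.12}$$

*Hence $B_t>0$ at every date on the $u$-path if $\sum_t\iota_t/s_t<\infty$, and at no date otherwise.*

*Proof.* In state $b$, $k_t$ is constant, so (2.8) and (2.10) bound the dividend yield away from zero. The discounted terminal price $Q_t\prod_{i=t+1}^T(1+D_i/Q_i)^{-1}$ therefore tends to zero, and $Q_t=V_t$.

On the $u$-path, let $q_T:=\prod_{i=t+1}^T\pi m_i$. Iterating (2.6) gives

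$$Q_t=\sum_{i=t+1}^Tq_{i-1}\left[\pi m_iD_i+(1-\pi)m_i^b(Q_i^b+D_i^b)\right]+q_TQ_T.$$

Since $Q_i^b=V_i^b$, the sum increases to $V_t$, so $B_t=\lim_Tq_TQ_T$. Because $m_i^b/m_i=r_i^{-\gamma}$, equation (2.6) also reads $Q_{i-1}=\pi m_iQ_i(1+\iota_i/s_i)$. This proves (2.12). ∎

## 3 Impossibility, possibility, and necessity of bubbles

### 3.1 Classification

**Assumption 1.** If the old work, then $\theta\lambda_u\le1$ and $\theta\lambda_b\le1$.

Assumption 1 is vacuous in the HKT economy. It also holds whenever $\psi\le1$, and for every $\psi$ whenever $\lambda_u,\lambda_b\le1$.

Suppose the old work. If state $z$ persisted for sure and labor income grew by the factor $G^{\lambda_z}$, a cohort would choose zero saving at the gross interest rate

$$R_z:=\frac{1-\beta}{\beta}\left(\frac{\omega_zG^{\lambda_z}}{1-\omega_z}\right)^{1/\psi}.$$

Let $M(r):=(\pi+(1-\pi)r^{1-\gamma})^{1/(1-\gamma)}$, with $M(r)=r^{1-\pi}$ if $\gamma=1$. Define the risk-adjusted survival weight

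$$\hat\pi(n):=\pi\,M\!\left(\delta\frac{\omega_b}{\omega_u}n^{-\Delta}\right)^{\gamma-1/\psi}.$$

Its limit as $n\to\infty$ is

$$\pi_*=\begin{cases}\pi M(\delta\omega_b/\omega_u)^{\gamma-1/\psi}&\text{if }(\gamma-1/\psi)\Delta=0,\\ \pi^{\theta/(1-\gamma)}&\text{if }(1-\gamma)\Delta>0,\\ 0&\text{if }(1-\gamma)\Delta\le0\text{ and }(\gamma-1/\psi)\Delta>0,\\ \infty&\text{if }(1-\gamma)\Delta\le0\text{ and }(\gamma-1/\psi)\Delta<0.\end{cases}\tag{3.1}$$

If market capitalization keeps pace with labor income while the number of shares grows by the factor $G$, the price per share grows by the factor $G^{\lambda_z-1}$. We compare this growth with the interest rate by setting

$$\Lambda_u:=\frac{\pi_*G^{\lambda_u-1}}{R_u},\qquad\Lambda_b:=\frac{G^{\lambda_b-1}}{R_b}.\tag{3.2}$$

If the old do not work, set $\Lambda_u=\Lambda_b=\infty$. In either case, define

$$p:=\begin{cases}1&\text{if }\Lambda_b<1,\\ 1/(1+\rho)&\text{if }\Lambda_b=1,\\ 0&\text{if }\Lambda_b>1,\end{cases}\qquad\nu:=(1-\gamma)\Delta+\chi\kappa p,\qquad\mu:=\min\{\kappa,\nu\}.\tag{3.3}$$

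We write $X_t\asymp X_t'$ if $X_t/X_t'$ is bounded above and away from zero.

**Theorem 1 (Classification of bursting bubbles).** *Let $\gamma\ge0$ and $\psi>0$, and suppose Assumption 1 holds.*

*(i) (Impossibility) If $\mu\le0$ or $\Lambda_u\le1$, no equilibrium is bubbly, whatever $n_0$.*

*(ii) (Possibility) If $\mu>0$ and $1<\Lambda_u<G^\mu$, then for all sufficiently large $n_0$ there exist both a bubbly and a bubbleless equilibrium.*

*(iii) (Necessity) If $\mu>0$ and $\Lambda_u\ge G^\mu$, then for all sufficiently large $n_0$ every equilibrium is bubbly. For arbitrary $n_0$, an equilibrium is bubbly if and only if $n_t\to\infty$ on the $u$-path. Every bubbly equilibrium satisfies $n_t\asymp G^t$ and*

$$\frac{Q_t}{D_t}\asymp n_t^{\kappa/\rho},\qquad\frac{V_t}{Q_t}\asymp n_t^{-\min\{\kappa/\rho,\,\nu\}},\qquad\frac{Q_t^b}{Q_t}\asymp n_t^{-\Delta-\chi\kappa p},\qquad\frac{Y_t^b}{Y_t}\asymp n_t^{-\Delta}.\tag{3.4}$$

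*If in addition $\chi=1$, then $Y_t^b/Y_t\to\delta$.*

The intuition is that a share has two sources of fundamental value: its dividends in state $u$ and its payoff at the transition. Relative to labor income, the first is of order $n^{-\kappa}$ when the price-dividend ratio is bounded. The second, weighted by marginal utility, is of order $n^{-\nu}$. A bubble requires both to vanish, which is the condition $\mu>0$. It also requires the young to want an asset that keeps pace with their income until the transition, which is $\Lambda_u>1$.

If stocks became negligible, fundamentals would be discounted at autarky prices. Their value would then behave like $\sum_t(\Lambda_uG^{-\mu})^t$, which diverges exactly when $\Lambda_u\ge G^\mu$.

### 3.2 The HKT economy

**Corollary 1.** *Consider the HKT economy with any $\gamma\ge0$, $\psi>0$, and $n_0>0$. An equilibrium is bubbly if and only if knowledge is unbounded on the $u$-path and*

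$$(\xi_u-\lambda_u)(\rho-1)>0,\qquad(1-\gamma)(\lambda_u-\lambda_b)>0.\tag{3.5}$$

*Under (3.5), knowledge is unbounded in every equilibrium if $n_0$ is sufficiently large. If also $\psi=1$, it is unbounded if and only if $\beta h(1+Kn_0^\kappa)>1$.*

The bubble assertions of HKT's Theorem 2 are the "if" part for $\psi=1$ and $\gamma<1$. The last inequality is their initial condition.

For $\gamma>1$, a bubble requires $\lambda_b>\lambda_u$, and (3.4) shows that the price then jumps *up* when a long bubble ends. For $\gamma=1$ there is no bubble. Thus a crash in the HKT economy needs both low risk aversion and an output collapse, whatever the EIS.

### 3.3 Crashes without output loss

**Corollary 2.** *Suppose the old work, Assumption 1 holds, $\chi=\delta=1$, and*

$$\kappa>0,\qquad\Lambda_b<1,\qquad\Lambda_u\ge G^\kappa.\tag{3.6}$$

*Then for all sufficiently large $n_0$, every equilibrium is bubbly and satisfies*

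$$Q_t^b/Q_t\asymp G^{-\kappa t}\to0,\qquad Y_t^b/Y_t\to1,\qquad Q_t^b/D_t^b\asymp1.$$

*For every $(\beta,\gamma,\psi)$, the hypotheses hold on a nonempty open set of the remaining parameters (with $\chi=\delta=1$). If $\omega_u=\omega_b=\omega$, then (3.6) does not involve $\gamma$, and it holds for an interval of values of $\omega$ whenever $\pi G^{\theta(\lambda_u-\lambda_b)}>G^\kappa>1$.*

When $\omega_u=\omega_b$, nothing changes at date $\tau$ except expectations of future spillovers. With an EIS above one, news of slower growth lowers the growth of the stock price by more than it lowers the interest rate. The price-dividend ratio then returns to a range that does not depend on how long the bubble lasted. With an EIS below one, the trigger is news of faster wage growth.

**Example.** Let $\beta=1/2$, $\psi=2$, $h=1$, $\rho=2$, $\omega_u=\omega_b=1/4$, $(\xi_u,\lambda_u,\lambda_b)=(1.1,1,0.1)$, and $\chi=\delta=1$. Then $\Lambda_b=\sqrt3\cdot2^{-0.95}<1$, $\mu=0.1$, and $\Lambda_u=\pi\sqrt{3/2}$. For every $\gamma\ge0$ and large $n_0$, a bubble is possible if and only if $\pi>\sqrt{2/3}\approx0.816$. It is necessary if and only if $\pi\ge2^{0.1}\sqrt{2/3}\approx0.875$.

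**Remark 1 (Survival probability).** HKT find that $\pi$ does not affect the existence of a bubble. Theorem 1 confirms this for all preferences when the old do not work. When they work, the example shows that a threshold like that of Weil (1987) can return, with a higher threshold for necessity.

**Remark 2 (Role of Assumption 1).** Part (iii) is false without Assumption 1. With very strong spillovers and a high EIS, stagnation can be self-fulfilling at every large $n_0$. Appendix A.6 gives a counterexample.

## 4 Concluding remarks

The necessity of a bursting stock bubble does not rest on a unit EIS, low risk aversion, or a collapse in production. It requires that dividends and the transition payoff become negligible, and that the demand for saving be strong enough to keep stocks from becoming negligible with them.

We have not addressed uniqueness in the necessity region, equilibria driven by extrinsic sunspots, or infinitely lived agents. A classification without Assumption 1 also remains open.

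## Appendix A. Proofs

### A.1 Proof of Proposition 2.1

The ratio $y/(1+w)=1-\omega-gs/(h(1+w))$ is continuous in $(s,k)$. As $s$ runs over $[0,\infty)$, it decreases strictly from $1-\omega$ to a negative limit. Hence $y\ge0$ if and only if $s\le s^{\max}$, where $s^{\max}$ depends on the state and continuously on $k$.

Since $w\le s+d$, equation (2.9) gives

$$y\ge1-\omega-(1/h+\omega)s.\tag{A.1}$$

Fix $\hat s>0$ such that $(1/h+\omega_z)\hat s\le(1-\omega_z)/2$ in both states. Then $\hat s<s^{\max}$.

Any process with $0\le s_t\le s^{\max}$ determines all other variables recursively. Let

$$\Psi_t:=\frac{hn_t}{\ell_t}\mathrm E_t[m_{t+1}(Q_{t+1}+D_{t+1})]\ge 0.$$

Dividends are positive, so $\Psi_t>0$ if $s_t=0$. Also $\Psi_t=0$ if $s_t=s^{\max}$. Thus the process is an equilibrium if and only if $s_t=\Psi_t$ at every history. Call it a *candidate* if $s_t=\Psi_t$ at every history in state $b$.

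**Lemma A.1.** *For $n\ge n_0$, let $I(n)\subset[0,s^{\max}]$ be a nonempty closed interval with endpoints continuous in $n$, where $s^{\max}$ is evaluated in state $u$. There is a candidate such that, on the $u$-path, $s_t$ is the point of $I(n_t)$ nearest to $\Psi_t$.*

*Proof.* Assign the interval $[0,s^{\max}]$ to histories in state $b$. Let $\mathcal H$ be the countable set of finite histories. Given $\zeta\in[0,1]^{\mathcal H}$, define $s$ recursively as the point at relative position $\zeta$ in the assigned interval. Consider the map

$$\zeta\mapsto\min\{1,\max\{0,\zeta+\Psi-s\}\}.$$

Each coordinate is a continuous function of finitely many coordinates of $\zeta$. By the Schauder–Tychonoff theorem, a continuous self-map of a nonempty compact convex subset of a locally convex Hausdorff space has a fixed point (Aliprantis and Border, 2006, Corollary 17.56). We apply it in the product topology.

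At a fixed point, $\Psi>s$ only if $s$ is the upper endpoint, and $\Psi<s$ only if $s$ is the lower endpoint. The former is impossible at $s=s^{\max}$ and the latter at $s=0$. Hence $s=\Psi$ in state $b$. ∎

Taking $I(n)=[0,s^{\max}]$ proves Proposition 2.1.

### A.2 Prices after the transition

In §§A.2–A.3, assume $\kappa>0$ and $n_0\ge1$. The symbols $c,C,\epsilon$ denote positive constants that may change from line to line. Unless stated otherwise, they do not depend on $n_0$, the history, or the candidate, and neither do the constants implicit in $\asymp$.

Since $k\ge K$, equations (2.7)–(2.10) give

$$c/k\le x\le C,\qquad w\le Cx,\qquad d\le C\phi.\tag{A.2}$$

Because $d=k^{-1/\rho}w^{1-1/\rho}$ is monotone in $w$, for any $S\ge1/k$ we have

$$s\le S\implies d\le\max\{1/k,\ S(kS)^{-1/\rho}\}.\tag{A.3}$$

In particular, $d\le Ck^{-\epsilon}$. The CES formula for the unskilled wage gives

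$$\ell_t=(1-\alpha)^{\frac1{1-\rho}}LA_{Lt}f_t,\qquad f_t:=\left(1+\tfrac{\sigma}{\sigma-1}d_t\right)^{\frac{\rho}{1-\rho}},\qquad Y_t=\ell_t\left(1+\tfrac{\sigma}{\sigma-1}d_t\right),\tag{A.4}$$

so $|\log f_t|\le Cd_t$. When $z_t=z_{t+1}=z$, put

$$P_t:=\frac{\beta}{1-\beta}\,g_t^{\theta\lambda_z-1}\left(\frac{f_{t+1}}{f_t}\right)^{\theta}\left(\frac{y_t}{o_{t+1}}\right)^{1/\psi}.$$

Substituting into the definition of $\Psi_t$ gives

$$\Psi_t=\begin{cases}P_t\,x_{t+1}&\text{in state }b,\\ N_t\,(s_{t+1}+\iota_{t+1})&\text{in state }u,\end{cases}\qquad N_t:=\pi P_t\,M(r_{t+1})^{\gamma-1/\psi}.\tag{A.5}$$

If the old work, write

$$P_t=\frac{G^{\lambda_z-1}}{R_z}J_t\,v_{t+1}^{-1/\psi},\qquad J_t:=\left(\frac{g_t}{G}\right)^{\theta\lambda_z-1}\left(\frac{f_{t+1}}{f_t}\right)^\theta\left(\frac{y_t}{1-\omega_z}\right)^{1/\psi},\qquad v_{t+1}:=\frac{o_{t+1}}{\omega_z}.$$

By Assumption 1, the first factor of $J_t$ lies in $[1,e^{C\phi_t}]$. Together with (2.9), (A.1), and (A.2), this gives $1\le v_{t+1}\le1+Cx_{t+1}$ and

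$$J_t\le\exp(C\phi_t+Cd_{t+1}-cs_t),\tag{A.6}$$

$$J_t\ge\exp(-C(x_t+x_{t+1}))\quad\text{if }s_t\le\hat s.\tag{A.7}$$

**Lemma A.2.** *For every candidate, $s_t\asymp x_t\asymp k^{-p}$ in state $b$, where $k=Kn_\tau^{\chi\kappa}$.*

*Proof.* Let $\underline x$ and $\overline x$ be the infimum and supremum of $x_t$ over $t\ge\tau$. By (A.2), $c/k\le\underline x\le\overline x\le C$.

Suppose the old do not work. Then $o=x/h$, so (A.5) gives $s_t\asymp y_t^{1/\psi}x_{t+1}^\theta$. By (A.1), either $s_t\ge\hat s$ or $y_t\ge1/2$. Hence $x_t\ge s_t\ge cx_{t+1}^{\theta_+}$, where $\theta_+:=\max\{\theta,0\}<1$. It follows that $\underline x\ge c\underline x^{\theta_+}$. Thus $\underline x\ge c$ and $s_t\ge c$, as required for $p=0$.

Now suppose the old work.

*Upper bound.* Only $\Lambda_b\le1$ needs proof, and we may assume $\overline x>2(1+\eta)/k$. Take a sequence of dates, possibly constant, with $x_t\to\overline x$ and $x_t>\overline x/2$. At these dates $s_t>1/k$, so

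$$x_t=(1+\eta\phi_t)s_t,\qquad s_t\ge c\overline x,\qquad\phi_t\le C(k\overline x)^{-1/\rho}.$$

By (A.3), $d_{t+1}\le1/k+C(k\overline x)^{-1/\rho}$. By (A.5), $x_t\le(1+\eta\phi_t)\Lambda_bJ_t\overline x$. Applying (A.6) and passing to the limit gives

$$c\overline x-\log\Lambda_b\le C(k\overline x)^{-1/\rho}+C/k.$$

If $\Lambda_b<1$, either $k\overline x\le C$ or $k\le C$, and both give $\overline x\le C/k$. If $\Lambda_b=1$, either $\overline x\le C(k\overline x)^{-1/\rho}$ or $\overline x\le C/k$, and both give $\overline x\le Ck^{-1/(1+\rho)}$.

*Lower bound.* Only $\Lambda_b\ge1$ needs proof, and we may assume $\underline x<\hat s/2$. Take dates with $x_t\to\underline x$ and $x_t\le2\underline x$. By (A.7), $P_t\ge c$, so $x_{t+1}\le C\underline x$. A second use of (A.7) gives

$$x_t\ge(1+\eta\phi_t)s_t\ge(1+\eta\phi_t)\Lambda_be^{-C\underline x}\,\underline x.$$

Since $\phi_t\ge\min\{1,(2k\underline x)^{-1/\rho}\}$, passing to the limit gives

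$$\log\Lambda_b+c\min\{1,(2k\underline x)^{-1/\rho}\}\le C\underline x.$$

Thus $\underline x\ge c$ if $\Lambda_b>1$, and $\underline x\ge ck^{-1/(1+\rho)}$ if $\Lambda_b=1$.

Finally, (A.5) and (A.7) give $\min\{\hat s,cx_{t+1}\}\le s_t\le x_t$, so $s_t$ has the same order as $x_t$. ∎

### A.3 Prices before the transition

By (2.4) and (A.4),

$$r_t=\delta n_t^{-\Delta}\,\frac{f_t^bo_t^b}{f_to_t}.\tag{A.8}$$

If the old work, then $o_t\asymp o_t^b\asymp1$. If they do not, then $o=x/h$ and $x_t^b\asymp1$. Lemma A.2 therefore implies

$$j_t\asymp\begin{cases}n_t^{-\nu}&\text{if the old work},\\ n_t^{-\nu}x_t^\gamma&\text{if they do not}.\end{cases}\tag{A.9}$$

**Lemma A.3.** *Suppose the old do not work. If $\nu>0$, every equilibrium satisfies $s_t\ge c$ on the $u$-path. For any $\nu$, every bubbly equilibrium satisfies $\inf_ts_t>0$.*

*Proof.* Here $j_t=r_t^{1-\gamma}x_t$, so $s_t+\iota_t=x_tM(r_t)^{1-\gamma}/\pi$. By (A.5),

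$$s_t\asymp y_t^{1/\psi}Z_{t+1}^\theta,\qquad Z_t:=x_tM(r_t).$$

The number $Z_t$ is the certainty equivalent of the two outcomes $x_t$ and $x_tr_t\asymp n_t^{-\Delta}$. We claim that

$$cx_t\le Z_t\le C.\tag{A.10}$$

If $\nu>0$, there are two cases. When $\gamma<1$ and $\Delta>0$, both outcomes are bounded and $Z_t\ge\pi^{1/(1-\gamma)}x_t$. When $\gamma>1$ and $\Delta<0$, both outcomes are at least $cx_t$ and $Z_t\le\pi^{1/(1-\gamma)}x_t$.

If instead the equilibrium is bubbly, then $r_t^{1-\gamma}\le j_t/s_t\to0$ by Proposition 2.2. Hence $\gamma\ne1$ and $M(r_t)\to\pi^{1/(1-\gamma)}$. In this case (A.10) holds with constants that may depend on the equilibrium.

By (A.1) and (A.10), $x_t\ge s_t\ge c_1x_{t+1}^{\theta_+}$ for some $c_1\in(0,1)$. If $\theta_+=0$, we are done. Otherwise, iteration gives

$$x_t\ge c_1^{1/(1-\theta)}\,x_{t+i}^{\theta^i}\qquad(i\ge1).$$

By (A.2), $x_{t+i}\ge cn_t^{-\kappa}G^{-\kappa i}$. Since $i\theta^i\to0$, letting $i\to\infty$ yields $x_t\ge c_1^{1/(1-\theta)}$. The bound on $s_t$ follows. ∎

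**Lemma A.4.** *Suppose the old work and $\nu>0$. Fix $\Lambda\in(0,\infty)$. On the $u$-path of every candidate,*

$$N_t\le\Lambda\exp(C\phi_t+Cn_t^{-\epsilon}-cs_t)\qquad\text{if }\Lambda\ge\Lambda_u,\tag{A.11}$$

$$N_t\ge\Lambda\exp(-C(s_t+s_{t+1}+n_t^{-\epsilon}))\qquad\text{if }\Lambda\le\Lambda_u\text{ and }s_t\le\hat s.\tag{A.12}$$

*Proof.* A certainty equivalent is increasing and homogeneous of degree one in its outcomes. Therefore

$$1/v\le M(r/v)/M(r)\le1\qquad(r>0,\ v\ge1).\tag{A.13}$$

Put $\hat r:=\delta(\omega_b/\omega_u)n_{t+1}^{-\Delta}$ and $v:=v_{t+1}$. We first show that

$$|\log M(r_{t+1})-\log M(\hat r/v)|\le Cn_t^{-\epsilon}.\tag{A.14}$$

If $\chi p>0$, Lemma A.2 gives $x_{t+1}^b\le Cn_t^{-\epsilon}$. The logarithms of $f_{t+1}$, $f_{t+1}^b$, and $o_{t+1}^b/\omega_b$ are then $O(n_t^{-\epsilon})$, so (A.14) follows from (A.8) and (A.13).

If $\chi p=0$, then $(1-\gamma)\Delta=\nu>0$. Both $r_{t+1}^{1-\gamma}$ and $(\hat r/v)^{1-\gamma}$ are $O(n_t^{-\nu})$, so (A.14) follows from the definition of $M$.

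Consequently,

$$N_t=\frac{\hat\pi(n_{t+1})G^{\lambda_u-1}}{R_u}\;J_t\;\left[v^{-1/\psi}\left(\frac{M(\hat r/v)}{M(\hat r)}\right)^{\gamma-1/\psi}\right]e^{O(n_t^{-\epsilon})}.$$

By (A.13), the bracket lies between $v^{-\max\{\gamma,1/\psi\}}$ and $1$.

In the first two cases of (3.1), the leading fraction equals $\Lambda_ue^{O(n_t^{-\epsilon})}$. In the other two, it is a positive continuous function of $n_{t+1}$ that tends to $\Lambda_u\in\{0,\infty\}$. In all cases, it is at most $\Lambda e^{Cn_t^{-\epsilon}}$ if $\Lambda\ge\Lambda_u$, and at least $\Lambda e^{-Cn_t^{-\epsilon}}$ if $\Lambda\le\Lambda_u$. Now apply (A.6) and (A.7), using $d_t,d_{t+1}\le Cn_t^{-\epsilon}$. ∎

### A.4 Proof of Theorem 1

If $\kappa\le0$ or knowledge is bounded on the $u$-path, then $k_t$ is bounded there. By (2.8) and (2.10), $\iota_t/s_t\ge\eta\phi_t$ is bounded away from zero, so there is no bubble.

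The continuation of an equilibrium from any date on the $u$-path is again an equilibrium. By Proposition 2.2, it is bubbly if and only if the original is. We may therefore assume $\kappa>0$ and $n_0\ge1$.

**Step 1: Impossibility.** Suppose an equilibrium is bubbly. By (A.9) and Lemma A.3, $j_t/s_t$ is at least a positive multiple of $n_t^{-\nu}$. Summability forces $\nu>0$, so $\mu>0$.

Suppose also that $\Lambda_u\le1$, which means that the old work. Since $\sum_t\phi_t<\infty$, knowledge grows geometrically and $\sum_tn_t^{-\epsilon}<\infty$. Taking logarithms in $s_t=N_ts_{t+1}(1+\iota_{t+1}/s_{t+1})$ and using (A.11) with $\Lambda=1$, we obtain

$$\log s_T\ge\log s_0+c\sum_{t<T}s_t-C',$$

where $C'$ does not depend on $T$. Hence $\inf_Ts_T>0$. The same inequality then gives $s_T\to\infty$, contradicting (A.2). This proves (i).

From now on, assume $\mu>0$.

**Step 2: A price floor implies a bubble.** Suppose an equilibrium satisfies

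$$s_t\ge\underline s>0\ \text{ on the $u$-path},\qquad Kn_0^\kappa\,\underline s>1.\tag{A.15}$$

Then $\phi_t\le(Kn_0^\kappa\underline s)^{-1/\rho}<1$, so knowledge grows at least geometrically. Moreover, $s_t\asymp1$ and $\phi_t\asymp d_t\asymp n_t^{-\kappa/\rho}$. Thus $\sum_t\phi_t<\infty$ and $n_t\asymp G^t$, where constants in this step may depend on $n_0$ and $\underline s$.

By (A.9), $\iota_t/s_t\asymp n_t^{-\min\{\kappa/\rho,\nu\}}$. Proposition 2.2 shows that the equilibrium is bubbly and gives the order of $V_t/Q_t$. The other estimates in (3.4) follow from (2.8), (A.4), and Lemma A.2. If $\chi=1$, then $\Delta=0$ and $d_t,d_t^b\to0$, so $Y_t^b/Y_t\to\delta$.

If the old do not work, Lemma A.3 gives (A.15) in every equilibrium once $n_0$ is large. Any equilibrium with unbounded knowledge eventually reaches such a level, so the theorem is proved in this case. Assume from now on that the old work.

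**Step 3: Two properties of low prices.** Suppose $\Lambda_u>1$, and fix a finite $\Lambda\in(1,\Lambda_u]$. There are $\underline s\in(0,\hat s]$ and $\bar n$ with $K\bar n^\kappa\underline s>1$ such that every candidate satisfies

$$n_t\ge\bar n,\quad s_t\le\underline s,\quad\Psi_t\le\underline s\quad\implies\quad s_{t+1}\le\Lambda^{-1/2}\Psi_t.\tag{A.16}$$

Indeed, (A.12) first gives $N_t\ge c$, so $s_{t+1}\le\Psi_t/N_t\le C\underline s$. It then gives $N_t\ge\Lambda^{1/2}$ if $\underline s$ is small and $\bar n$ is large.

Next, on the $u$-path of any equilibrium,

$$\sup_tn_t^\mu s_t<\infty\implies\inf_tn_t^\mu\iota_t>0.\tag{A.17}$$

If $\mu=\nu$, this follows from (A.9). If $\mu=\kappa$, then $k_ts_t$ is bounded, so $\phi_t$ is bounded away from zero, and $n_t^\kappa d_t\ge\phi_t/K$.

**Step 4: A bubbly equilibrium exists if $\Lambda_u>1$.** Let $n_0\ge\bar n$, and apply Lemma A.1 with $I(n)=[\underline s,s^{\max}]$. As before, $\Psi_t>s_t$ is impossible. If $\Psi_t<s_t$, then $s_t=\underline s$, and (A.16) gives $s_{t+1}<\underline s$, which is also impossible. The candidate is therefore an equilibrium, and it is bubbly by Step 2.

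**Step 5: A bubbleless equilibrium exists if $1<\Lambda_u<G^\mu$.** Let $S\ge1/K$, and let $n_0$ be so large that $Sn_0^{-\mu}\le\hat s$. Apply Lemma A.1 with $I(n)=[0,Sn^{-\mu}]$.

If $\Psi_t\ne s_t$, then $\Psi_t>s_t=Sn_t^{-\mu}$. Since $\mu\le\kappa$, this implies $\phi_t\le(KS)^{-1/\rho}$. By (A.3) and (A.9),

$$n_{t+1}^\mu(s_{t+1}+\iota_{t+1})\le S\left(1+\eta(KS)^{-1/\rho}\right)+C.$$

Combining this with (A.11) and $g_t^{-\mu}\le G^{-\mu}e^{C\phi_t}$ gives

$$\frac{\Psi_t}{s_t}\le\Lambda_uG^{-\mu}\exp\left(C(KS)^{-1/\rho}+Cn_0^{-\epsilon}\right)\left(1+\eta(KS)^{-1/\rho}+\frac CS\right).$$

The constants do not depend on $S$. Choosing $S$ large and then $n_0$ large makes the right-hand side less than one, a contradiction.

The candidate is therefore an equilibrium with $n_t^\mu s_t\le S$. By (A.17), $\iota_t/s_t$ is bounded away from zero, so there is no bubble. Together with Step 4, this proves (ii).

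**Step 6: Necessity.** Suppose $\Lambda_u\ge G^\mu$, and take $\Lambda=G^\mu$ in Step 3. Enlarge $\bar n$ so that $C\bar n^{-\epsilon}\le\mu h/(2G)$, with $C$ and $\epsilon$ as in (A.12).

Suppose an equilibrium has $n_t\ge\bar n$ and $s_t\le\underline s$ at some date on the $u$-path, which we relabel as date $0$. By (A.16), $s_t\le\Lambda^{-t/2}\underline s$ for all $t$. Put $\tilde s_t:=n_t^\mu s_t$ and $\Gamma_t:=N_tg_t^{-\mu}$. Then

$$\tilde s_t=\Gamma_t\left(\tilde s_{t+1}+n_{t+1}^\mu\iota_{t+1}\right).\tag{A.18}$$

Since $\log(G/g_t)\ge h\phi_t/G$, inequality (A.12) gives

$$\log\Gamma_t\ge\left[\frac{\mu h}{G}\phi_t-Cn_t^{-\epsilon}\right]-C(s_t+s_{t+1}).$$

The last term is summable. The bracket is nonnegative at dates with $\phi_t\ge1/2$. At each remaining date, knowledge grows by a factor of at least $1+h/2$, so $n_t^{-\epsilon}$ is summable over those dates. Hence all products $\Gamma_0\cdots\Gamma_T$ exceed some $c'>0$. Iterating (A.18) gives

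$$\tilde s_0\ge c'\left(\tilde s_T+\sum_{t=1}^Tn_t^\mu\iota_t\right)\qquad\text{for all }T\ge1.$$

Thus $\tilde s_T$ is bounded and $n_t^\mu\iota_t\to0$, contradicting (A.17).

It follows that every equilibrium has $s_t>\underline s$ whenever $n_t\ge\bar n$ on the $u$-path. Step 2 applies from the first such date, which proves (iii). ∎

### A.5 Proofs of Corollaries 1 and 2

In the HKT economy, $\Lambda_u=\infty$ and $\nu=(1-\gamma)(\lambda_u-\lambda_b)$. Thus $\mu>0$ is equivalent to (3.5), and Theorem 1 gives all of Corollary 1 except its last sentence.

If $\psi=1$, the young save $\beta W_t$, so $gs/(h(1+w))=\beta$. The left-hand side is strictly increasing in $s$ and equals $1/(h(1+k))$ at $s=1/k$. Hence $\phi_t$ is a continuous function of $k_t$, and $\phi_t<1$ if and only if $\beta h(1+k_t)>1$. If this inequality fails at date $0$, knowledge is constant on the $u$-path. If it holds, it also holds at every larger $n$, so by continuity knowledge cannot converge to a finite limit. This proves Corollary 1.

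Under the hypotheses of Corollary 2, $\Delta=0$, $p=1$, and $\mu=\nu=\kappa$, so Theorem 1(iii) applies. Lemma A.2 gives $k_t^bs_t^b\asymp1$. Hence $k_t^bd_t^b\asymp1$ and $Q_t^b/D_t^b\asymp1$.

Given $(\beta,\gamma,\psi)$, take $\lambda_u,\lambda_b\in(0,1)$ and $\kappa>0$. Choose $\omega_b$ near one so that $\Lambda_b<1$, and $\omega_u$ near zero so that $G^{\lambda_u-1}/R_u>G^\kappa$. Since $\pi_*\to1$ as $\pi\to1$, we have $\Lambda_u>G^\kappa$ for $\pi$ near one. All these inequalities are strict, so they hold on an open set.

If $\omega_u=\omega_b=\omega$, then $\pi_*=\pi$ and $\Lambda_u=\pi G^{\theta(\lambda_u-\lambda_b)}\Lambda_b$. As $\omega$ runs over $(0,1)$, $\Lambda_b$ decreases continuously from $\infty$ to $0$. This gives the last claim. ∎

### A.6 Counterexample for Remark 2

Let the old work, and take $\chi=0$, $\gamma<1<\psi$, and $\kappa>0$. Choose $\omega_u$ so close to one that

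$$N_*:=\pi^{\theta/(1-\gamma)}\frac{\beta}{1-\beta}\left(\frac{1-\omega_u}{\omega_u}\right)^{1/\psi}<\frac1{1+\eta}.$$

Raise $\xi_u$ and $\lambda_u$ by the same amount until $\nu>\kappa$ and $\Lambda_u=N_*G^{\theta\lambda_u-1}\ge G^\kappa$. The inequalities in Theorem 1(iii) then hold.

For large $n_0$, apply Lemma A.1 with $I(n)=[0,1/(Kn^\kappa)]$. On the $u$-path, $\phi_t=1$, $n_t=n_0$, and $d_t=1/k_0$. In state $b$ we have $k=K$, so $x^b\asymp1$ by (A.2), which does not use Assumption 1.

By (2.11), (A.5), and (A.8), $N_t\to N_*$ and $k_0j_t\to0$ as $n_0\to\infty$, uniformly in $t$. Since $N_*(1+\eta)<1$, for large $n_0$ we have

$$k_0\Psi_t\le N_t\left(1+\eta+\frac{1-\pi}{\pi}k_0j_{t+1}\right)<1.$$

Thus $\Psi_t\in I(n_t)$, and the candidate is an equilibrium. Its dividend yield on the $u$-path is at least $\eta$, so it has no bubble. ∎

## References

Aliprantis, C. D. and K. C. Border (2006). *Infinite Dimensional Analysis*. 3rd ed. Springer.

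Bosi, S., C. Le Van, and N.-S. Pham (2026). "To bubble or not to bubble: Asset price dynamics and optimality in OLG economies". arXiv:2508.03230.

Epstein, L. G. and S. E. Zin (1989). "Substitution, risk aversion, and the temporal behavior of consumption and asset returns: A theoretical framework". *Econometrica* 57, 937–969.

Grossman, G. M. and E. Helpman (1991). *Innovation and Growth in the Global Economy*. MIT Press.

Hirano, T. and K. Kishi (2026). "AI booms or AI bubbles: Uncertainty about who gains from AI". arXiv:2612.24388.

Hirano, T., K. Kishi, and A. A. Toda (2026). "General-purpose technologies and stock market bubbles". arXiv:2501.08215 (first version January 2025).

Hirano, T. and A. A. Toda (2025). "Bubble necessity theorem". *Journal of Political Economy* 133, 111–145.

Montrucchio, L. (2004). "Cass transversality condition and sequential asset bubbles". *Economic Theory* 24, 645–663.

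Pham, N.-S. and A. A. Toda (2026). "Comment on 'Asset bubbles and overlapping generations'". arXiv:2507.12477.

Santos, M. S. and M. Woodford (1997). "Rational asset pricing bubbles". *Econometrica* 65, 19–57.

Tirole, J. (1985). "Asset bubbles and overlapping generations". *Econometrica* 53, 1499–1528.

Weil, P. (1987). "Confidence and the real value of money in an overlapping generations economy". *Quarterly Journal of Economics* 102, 1–22.
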